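\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{cor}{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the discrete triangle maximal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson, Kumchev and Palsson proved $\ell^p\times\ell^\infty\to\ell^p$ bounds for the maximal average over equilateral triangles in $\Z^d$, $d\ge 9$. We give a short proof of their theorem, which also extends it to the optimal range $p>d/(d-2)$. The main point is a uniform upper bound for the number of triangles on a given edge. It follows from Poisson summation and the pigeonhole principle, and it shows that the operator is dominated pointwise by a convergent series of discrete spherical maximal functions.
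\end{abstract}

\maketitle

\section{Introduction}

Maximal averages over the integer points of a curved surface depend on the arithmetic of the surface as well as on its geometry. The basic example is the discrete version of Stein's spherical maximal function \cite{Stein76},
\[ A^*f(\bx)=\sup_{\lambda\in\N}\lambda^{1-d/2}\sum_{\substack{\bu\in\Z^d\\ |\bu|^2=\lambda}}|f(\bx-\bu)|. \]
When $d\ge5$, the sum has $\asymp\lambda^{d/2-1}$ terms, and the well-known theorem of Magyar, Stein and Wainger \cite{MSW} states that
\begin{equation}\label{MSW}
\|A^*f\|_p\lesssim\|f\|_p \qquad \Big(d\ge5,\quad \frac d{d-2}<p\le\infty\Big).
\end{equation}
Here and below, $\|\cdot\|_p$ is the norm of $\ell^p(\Z^d)$, and implied constants depend only on $d$ and the Lebesgue exponents.

This note concerns a surface of codimension three. The equilateral lattice triangles with one vertex at the origin and side $\lambda^{1/2}$ correspond to the set $\mathcal V_\lambda$ of pairs $(\bu,\bv)\in\Z^d\times\Z^d$ with
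\[ |\bu|^2=|\bv|^2=2\bu\cdot\bv=\lambda. \]
The associated averages and maximal operator are
\[ T_\lambda(f,g)(\bx)=\lambda^{3-d}\sum_{(\bu,\bv)\in\mathcal V_\lambda}f(\bx-\bu)g(\bx-\bv),\qquad T^*(f,g)=\sup_{\lambda\in\N}|T_\lambda(f,g)|. \]
We call $T^*$ of \emph{type $(p_1,p_2;r)$} if $\|T^*(f,g)\|_r\lesssim\|f\|_{p_1}\|g\|_{p_2}$. The main theorem of Anderson, Kumchev and Palsson \cite[Theorem 1]{AKP} asserts that $T^*$ is of type $(p,\infty;p)$ when
\[ d\ge9,\qquad p>p_0(d)=\max\Big(\frac{32}{d+8},\frac{d+4}{d-2}\Big). \]
Their proof approximates the Fourier multiplier of $T_\lambda$ by a three-dimensional circle method. On the minor arcs, it uses the mean value theorem of Bourgain and Demeter \cite{BoDe16} and delicate bounds for double Weyl sums; the main term is handled by the machinery of \cite{MSW}.

Independently, Cook, Lyall and Magyar \cite{CLM} had the idea of comparing $T^*$ directly with $A^*$. The obstacle, as they point out, is the lack of control over the number of triangles on an individual edge,
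\[ \nu(\bu)=\#\big\{\bv\in\Z^d:|\bv|^2=2\bu\cdot\bv=|\bu|^2\big\}. \]
They estimate moments of $\nu$ instead, using bounds for the number of lattice simplices that come from Siegel theta functions. H\"older's inequality and \eqref{MSW} then give type $(p,\infty;p)$ for $p>\frac m{m-1}\cdot\frac d{d-2}$, where $m\ge2$ is an integer and $d\ge2m+5$. This improves on \cite{AKP} for $d\ge15$, but does not recover that theorem in lower dimensions. Later, Lyall, Magyar, Newman and Woolfitt \cite{LMNW} obtained a bound of type $(2,2;2)$ for $d\ge7$.

We start from the same comparison as \cite{CLM}, but we bound $\nu(\bu)$ for every $\bu$. This turns out to be easier than bounding its moments, and it loses nothing in the exponent.

\begin{theorem}\label{thm1}
If $d\ge9$ and $\frac d{d-2}<p\le\infty$, then $T^*$ is of type $(p,\infty;p)$.
\end{theorem}

\begin{cor}
If $d\ge9$, $r>\frac d{d-2}$, and $1\le p_1,p_2\le\infty$ satisfy $\frac1{p_1}+\frac1{p_2}\ge\frac1r$, then $T^*$ is of type $(p_1,p_2;r)$.
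\end{cor}

Since $p_0(d)>d/(d-2)$, these statements contain the main theorem of \cite{AKP} and its corollary. The range of $p$ in Theorem \ref{thm1} is best possible, and it is wider than the range $p>d/(d-3)$ that was conjectured in \cite{AKP} to be optimal.

Once $\bu$ is fixed, the third vertex $\bv$ satisfies one quadratic and one linear equation. The estimate we need is therefore a bound for hyperplane sections of a discrete sphere that is uniform in the hyperplane. Write $\gcd(\bw)$ for the greatest common divisor of the coordinates of $\bw\in\Z^d$, and call $\bw$ \emph{primitive} if $\gcd(\bw)=1$.

\begin{theorem}\label{thm2}
Let $d\ge9$. For all primitive $\bw\in\Z^d$, all $\lambda\in\N$ and all $c\in\Z$, one has
\[ \#\big\{\bv\in\Z^d:|\bv|^2=\lambda,\ \bw\cdot\bv=c\big\}\lesssim\lambda^{d/2-2}\Big(1+\frac{\lambda^{1/2}}{|\bw|}\Big). \]
\end{theorem}

The paper is organized as follows. Section \ref{s2} contains two elementary lemmas. In Section~\ref{s3}, we deduce Theorem \ref{thm1} and its corollary from Theorem \ref{thm2}, and in Section \ref{s4}, we combine the two lemmas to prove Theorem \ref{thm2}. Besides \eqref{MSW}, these sections quote only Poisson summation and Dirichlet's approximation theorem. Section \ref{s5} comments on the sharpness of the results.

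\section{Background material}\label{s2}

Write $e(x)=e^{2\pi ix}$. As in the work of Magyar \cite{Magy97} and in \cite{MSW}, we use exponential sums with Gaussian weights,
\[ \theta_N(\alpha,\xi)=\sum_{x\in\Z}e^{-\pi x^2/N^2}e(\alpha x^2+\xi x)\qquad(N>0), \]
and the Poisson summation formula in the form
\begin{equation}\label{poisson}
\sum_{x\in\Z}e^{-\pi zx^2/N^2}e(tx)=\frac N{\sqrt z}\sum_{n\in\Z}e^{-\pi N^2(t-n)^2/z}\qquad(\operatorname{Re}z>0,\ t\in\R).
\end{equation}
In particular, $\theta_N(0,t)>0$.

The first lemma is the classical estimate for a theta function near a rational point. We keep track of the dependence on $\xi$, and we express the result by saying that a quadratic sum is majorized by a shorter linear one.

\begin{lemma}\label{l1}
Let $q\in\N$ and $a\in\Z$ be coprime, let $\delta,\xi\in\R$, and put $Q=q(1+4N^4\delta^2)^{1/2}$. Then
\[ |\theta_N(a/q+\delta,\xi)|\le(2Q)^{1/2}\,\theta_{N/Q}(0,q\xi). \]
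\end{lemma}

\begin{proof}
Fourier inversion modulo $q$ gives
\[ e\Big(\frac{ax^2}q\Big)=\sum_{m=1}^qG(m)e\Big(-\frac{mx}q\Big),\qquad G(m)=\frac1q\sum_{r=1}^qe\Big(\frac{ar^2+mr}q\Big). \]
The Gauss sum $G(m)$ has period $q$ in $m$, and on expanding its square we find that
\[ |G(m)|^2\le\frac1{q^2}\sum_{h=1}^q\bigg|\sum_{r=1}^qe\Big(\frac{2ahr}q\Big)\bigg|\le\frac2q. \]
Let $z=1-2iN^2\delta$. Applying \eqref{poisson} with $t=\xi-m/q$ for $m=1,\dots,q$, we obtain
\[ \theta_N(a/q+\delta,\xi)=\frac N{\sqrt z}\sum_{m\in\Z}G(m)e^{-\pi N^2(\xi-m/q)^2/z}. \]
Since $|z|=Q/q$ and $\operatorname{Re}(1/z)=q^2/Q^2$, it follows that
\[ |\theta_N(a/q+\delta,\xi)|\le(2Q)^{1/2}\cdot\frac NQ\sum_{m\in\Z}e^{-\pi(N/Q)^2(q\xi-m)^2}. \]
By \eqref{poisson} with $z=1$, the right side equals $(2Q)^{1/2}\theta_{N/Q}(0,q\xi)$.
\end{proof}

The second lemma is a weighted form of a standard bound from the geometry of numbers for the solutions of a linear equation. We prove it by the pigeonhole principle. Inequality \eqref{coset} in the proof is familiar from the theory of Gaussian measures on lattices that goes back to Banaszczyk \cite{Bana93}.

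\begin{lemma}\label{l2}
If $\bw\in\Z^d$ is primitive and $R\ge1/3$, then
\[ \sum_{\substack{\bh\in\Z^d\\ \bw\cdot\bh=0}}e^{-\pi|\bh|^2/R^2}\lesssim R^{d-2}\Big(1+\frac R{|\bw|}\Big). \]
\end{lemma}

\begin{proof}
Let $B_n=\Z^d\cap[-n,n]^d$ and $H=\lceil R\rceil$, so that $R\le H\le3R$. We may assume that $M=\max_j|w_j|$ equals $|w_1|$.

We first show that $\bw\cdot\bx$ takes at least $H\min(H,M)$ values on $B_H$. Let $C_n$ be the set of residues modulo $M$ of the numbers $\bw\cdot\bx$ with $\bx\in B_n$. Then $C_{n+1}$ contains $C_n$ and all the translates $C_n+w_j$. As $w_1,\dots,w_d$ generate $\Z/M\Z$, the sets $C_n$ grow strictly until they fill this group. Hence $\#C_H\ge\min(H,M)$. Varying $x_1$ produces $2H+1$ distinct values of $\bw\cdot\bx$ in each residue class of $C_H$, which proves the claim.

Now let $L=\{\bh\in\Z^d:\bw\cdot\bh=0\}$ and $\rho(\bx)=e^{-\pi|\bx|^2/R^2}$, and write $\rho(E)=\sum_{\bx\in E}\rho(\bx)$. We have $L=-L$ and $\rho(\bx+\bh)\rho(\bx-\bh)=\rho(\bx)^2\rho(\bh)^2$. Thus, for $\bx\in B_H$, the arithmetic-geometric mean inequality gives
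\begin{equation}\label{coset}
\rho(\bx+L)=\sum_{\bh\in L}\frac{\rho(\bx+\bh)+\rho(\bx-\bh)}2\ge\rho(\bx)\rho(L)\ge e^{-9\pi d}\rho(L).
\end{equation}
Distinct values of $\bw\cdot\bx$ correspond to disjoint cosets $\bx+L$, so
\[ H\min(H,M)\,\rho(L)\lesssim\rho(\Z^d)\le(1+R)^d\lesssim R^d. \]
Since $H\ge R$ and $M\gtrsim|\bw|$, this is the desired bound.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s3}

Suppose that $|\bu|^2=\lambda\in\N$, and write $\bu=k\bw$ with $k=\gcd(\bu)$. Then $\bw$ is primitive and $|\bw|=\lambda^{1/2}/k$. The vectors counted by $\nu(\bu)$ satisfy $|\bv|^2=\lambda$ and $\bw\cdot\bv=\lambda/(2k)$, and there are none unless $\lambda/(2k)$ is an integer. Theorem \ref{thm2} therefore gives
\begin{equation}\label{edge}
\nu(\bu)\lesssim\gcd(\bu)\,\lambda^{d/2-2}.
\end{equation}
Let $\|g\|_\infty\le1$. Sorting the vectors $\bu$ by the value of $k$, we get
\[ |T_\lambda(f,g)(\bx)|\le\lambda^{3-d}\sum_{|\bu|^2=\lambda}\nu(\bu)|f(\bx-\bu)|\lesssim\sum_{k^2\mid\lambda}k\lambda^{1-d/2}\sum_{|\bw|^2=\lambda/k^2}|f(\bx-k\bw)|. \]
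Since $k\lambda^{1-d/2}=k^{3-d}(\lambda/k^2)^{1-d/2}$, we arrive at the pointwise bound
\begin{equation}\label{dom}
T^*(f,g)\lesssim\sum_{k=1}^\infty k^{3-d}A_k^*f,\qquad A_k^*f(\bx)=\sup_{\mu\in\N}\mu^{1-d/2}\sum_{\substack{\bw\in\Z^d\\ |\bw|^2=\mu}}|f(\bx-k\bw)|.
\end{equation}

The operator $A_k^*$ acts as a copy of $A^*$ on each coset of $k\Z^d$. Precisely, if $\bb\in\{1,\dots,k\}^d$ and $f_{\bb}(\by)=f(\bb+k\by)$, then $A_k^*f(\bb+k\by)=A^*f_{\bb}(\by)$. Applying \eqref{MSW} on each coset, we see that $\|A_k^*f\|_p\lesssim\|f\|_p$ uniformly in $k$. As $\sum_kk^{3-d}$ converges, the theorem follows from \eqref{dom}. \qed

\begin{proof}[Proof of the Corollary]
The norms $\|\cdot\|_p$ decrease as $p$ increases, so we may assume that $\frac1{p_1}+\frac1{p_2}=\frac1r$. Note that $T^*(f,g)=T^*(g,f)$. If $p_1$ or $p_2$ is infinite, we are thus in the situation of Theorem \ref{thm1}. Otherwise, H\"older's inequality on $\mathcal V_\lambda$ gives
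\[ T^*(f,g)\le T^*\big(|f|^{p_1/r},1\big)^{r/p_1}\,T^*\big(|g|^{p_2/r},1\big)^{r/p_2}. \]
By H\"older's inequality on $\Z^d$ and Theorem \ref{thm1} with $p=r$, the right side has $\ell^r$-norm $\lesssim\|f\|_{p_1}\|g\|_{p_2}$.
\end{proof}

\section{Counting lattice points: Proof of Theorem \ref{thm2}}\label{s4}

Let $Z$ be the number to be estimated, and put $N=\lambda^{1/2}$. Each $\bv$ with $|\bv|^2=\lambda$ has Gaussian weight $e^{-\pi|\bv|^2/N^2}=e^{-\pi}$, so by orthogonality,
\[ e^{-\pi}Z=\int_0^1\!\!\int_0^1\bigg\{\prod_{j=1}^d\theta_N(\alpha,\beta w_j)\bigg\}e(-\lambda\alpha-c\beta)\dd\beta\dd\alpha. \]
Hence
\begin{equation}\label{circle}
Z\lesssim\int_0^1I(\alpha)\dd\alpha,\qquad\text{where}\quad I(\alpha)=\int_0^1\prod_{j=1}^d|\theta_N(\alpha,\beta w_j)|\dd\beta.
\end{equation}

By Dirichlet's theorem, every $\alpha$ can be written modulo $1$ as $a/q+\delta$, with
\[ 1\le a\le q\le N,\qquad\gcd(a,q)=1,\qquad|\delta|\le(qN)^{-1}. \]
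For such $a,q,\delta$, the quantity $Q$ of Lemma \ref{l1} satisfies $1\le Q\le q+2qN^2|\delta|\le3N$, and so $R=N/Q$ lies in $[1/3,N]$. Using in turn Lemma \ref{l1}, orthogonality and Lemma \ref{l2}, we obtain
\begin{align*}
I(a/q+\delta)&\le(2Q)^{d/2}\int_0^1\prod_{j=1}^d\theta_R(0,q\beta w_j)\dd\beta\\
&=(2Q)^{d/2}\sum_{\substack{\bh\in\Z^d\\ \bw\cdot\bh=0}}e^{-\pi|\bh|^2/R^2}\lesssim N^{d-2}Q^{2-d/2}\Big(1+\frac N{|\bw|}\Big).
\end{align*}
We insert this bound into \eqref{circle}. There are at most $q$ choices of $a$ for each $q$, so
\begin{equation}\label{final}
Z\lesssim N^{d-2}\Big(1+\frac N{|\bw|}\Big)\sum_{q=1}^\infty q^{3-d/2}\int_{\R}(1+4N^4\delta^2)^{1-d/4}\dd\delta.
\end{equation}
When $d\ge9$, the series converges and the integral is $O(N^{-2})$. Thus $Z\lesssim N^{d-4}(1+N/|\bw|)$, as required. \qed

\section{Final remarks}\label{s5}

The factor $\gcd(\bu)$ in \eqref{edge} cannot be dropped. Indeed, if $\bu=(2n,0,\dots,0)$ and $\lambda=4n^2$, then $\nu(\bu)$ counts the representations of $3n^2$ as a sum of $d-1$ squares, so $\nu(\bu)\asymp n\lambda^{d/2-2}$. This is why \eqref{dom} involves the dilates $A_k^*$ and not just $A^*$.

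The necessity of the condition $p>d/(d-2)$ is due to Cook, Lyall and Magyar \cite{CLM}, and can be seen as follows. Let $f$ be the indicator function of the origin. For large even $\lambda$, one has $\#\mathcal V_\lambda\asymp\lambda^{d-3}$ (see \cite{Ragh59} or \cite[Theorem 2]{AKP}), so the sum of $T_\lambda(f,1)$ over the sphere $|\bx|^2=\lambda$ is $\gtrsim1$. By H\"older's inequality,
\[ \sum_{|\bx|^2=\lambda}T^*(f,1)(\bx)^p\gtrsim\lambda^{-(p-1)(d/2-1)}. \]
The sum of the right side over even $\lambda$ diverges when $1\le p\le d/(d-2)$.

Finally, the full strength of the hypothesis $d\ge9$ is used only for the convergence of the series in \eqref{final}. Our argument does not reach the dimensions $d=7$ and $8$, for which bounds of type $(p,\infty;p)$ are conjectured in \cite{AKP}. Since it relies on upper bounds alone, it also bypasses, and does not reprove, the asymptotic formulas for the multiplier of $T_\lambda$ obtained in that paper.

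\end{document}
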